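\documentclass[12pt, letterpaper, onecolumn]{IEEEtran}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}
\title{How to beat the sphere-packing bound with a single tree code}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sahai showed that noiseless feedback lets the error probability of a
bit stream decay with fixed delay faster than the sphere-packing
exponent. His proof for general channels time-shares between a
list-decoded data code and a convolutional code that carries flow
control. This note gives a short proof that uses one random tree code
and sends no flow control. The encoder computes its own decoding score
and advances in the tree as that score grows. The decoder picks the
path with the highest score. The analysis consists of a one-step
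recursion for the true path and a maximal inequality for the false
ones. It recovers Sahai's exponent for every discrete memoryless
channel at every rate, and gives a larger exponent for channels such as
the BSC.
\end{abstract}

\section{Introduction}

When bits arrive at a steady rate and each must be estimated a fixed
time later, reliability is measured by how fast the error probability
falls with that delay. Sahai \cite{SahaiShort,SahaiLong} showed that,
with feedback, the sphere-packing bound does not limit this exponent.
The main theorem of \cite{SahaiShort} gives an achievable exponent
$E'(R)$ for every discrete memoryless channel (DMC), including those
with no zero-error capacity.

The proof in \cite{SahaiShort,SahaiLong} is the only one known to me,
and it has several layers. Bits are grouped into blocks, sent with
rateless random codes, and list-decoded. A queueing analysis in
\cite{SahaiLong} turns the random service times of the blocks into a
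delay exponent. Block boundaries and list indices travel in a second
stream, protected by a convolutional code with its own coding theorem.
Finally, the errors of the two streams are combined, the time-sharing
is optimized, and the block and chunk lengths are taken large.

The second stream exists to tell the decoder how far the encoder has
progressed. But if the encoder's progress is a function of its message
and the channel outputs, the decoder can compute it for each candidate
message. Section~\ref{sec:code} chooses this function so that false
candidates rarely progress far. Blocks, lists, the second code and the
limits then all disappear. The only results quoted in the proof are
Ville's inequality and the elementary properties of Gallager's function.

Implicit flow control is not a new idea. As described in
\cite{SahaiShort}, it is present in the BSC codes of Simsek, Jain and
Varaiya \cite{SimsekThesis,SJV}, which are hard to analyze and do not
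work at high rates. Sahai also conjectured there that dedicating
channel uses to flow control costs reliability. Among later streaming
codes with feedback, causal posterior matching \cite{LKJ} has a proven
delay exponent for the BSC, and the code of \cite{GK} exhibits one in
simulations. The tools used here are also classical. The score is
Fano's sequential-decoding metric \cite{Fano}, without its bias and with
Gallager's tilt \cite{Gallager}. Transmitting until such a score
crosses a threshold, which false codewords rarely do, is the method of
stop-feedback codes \cite{PPV}. The backlog obeys Lindley's recursion
\cite{Lindley} and is bounded by an exponential moment, in the manner
of Kingman \cite{Kingman}. The contribution of this note is to let each
path of a tree code set its own pace by its own score, and to show that
this alone proves the theorem.

\section{Review} \label{sec:review}

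\subsection{Coding with fixed delay}

The channel has finite alphabets, transition probabilities $p_{y|x}$
and capacity $C>0$. The rate is $R>0$ nats, or $R'=R/\ln 2$ bits, per
channel use. We use the model of \cite{SahaiShort}. As in the
construction given there, the code is random: it is drawn from
randomness shared by the two terminals, independent of the message and
of the channel noise.

\begin{definition}
An {\em encoder with feedback} chooses the input $X_t$ from the message
bits $B_1^{\lfloor R't\rfloor}$, the outputs $Y_1^{t-1}$ and the shared
randomness. A {\em delay-$d$ decoder} estimates $B_i$ from
$Y_1^{\lceil i/R'\rceil+d}$ and the shared randomness. Let $\epsilon_d$
be the supremum over $i$ of its probability of error when the message
bits are independent and uniform. The exponent $\alpha$ is {\em
achievable} at rate $R$ if there are encoders and decoders with
$\liminf\,(-\ln\epsilon_d)/d\geq\alpha$ along some sequence of delays
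$d\to\infty$. It is achievable in the {\em anytime} sense if one
encoder serves for all these delays.
\end{definition}

\subsection{Two standard facts}

Gallager's function is $E_0(\eta)=\max_q E_0(\eta,q)$, where $q$ ranges
over input distributions and
\[
 E_0(\eta,q)=-\ln\sum_y\Big[\sum_x q_x\,p_{y|x}^{1/(1+\eta)}\Big]^{1+\eta}.
\]
For each $q$, this is concave in $\eta\geq0$ and zero at $\eta=0$. It is
positive for $\eta>0$ if $q$ has positive mutual information
\cite[Theorem~5.6.3]{Gallager}. Hence $E_0(\eta,q)/\eta$ is
nonincreasing, and so is its maximum over $q$. That is,
\begin{equation} \label{eqn:monotone}
 \frac{\eta}{E_0(\eta)}\ \text{ is positive, finite and nondecreasing for }
 \eta>0.
\end{equation}

Ville's inequality \cite{Ville} states that a nonnegative
supermartingale whose initial value is at most $z$ ever reaches the
level $a>0$ with probability at most $z/a$.

\subsection{The theorem to be proved}

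\begin{theorem}[Sahai \cite{SahaiShort}] \label{thm:sahai}
For any DMC and any $\eta\in(0,\infty)$, put
\[
 E'=\left(\frac{1}{E_0(\eta)}+\frac{1}{E_0(1)}\right)^{-1},
 \qquad R=\frac{E'}{\eta}.
\]
With noiseless feedback, every exponent $\alpha<E'$ is achievable at
rate $R$.
\end{theorem}

In \cite{SahaiShort} these exponents are attained by tuning the
parameters $(n,c,l,\theta)$ of the two-stream code. Here they are
attained by a different code.

\section{Letting the score control the flow} \label{sec:code}

\subsection{The code}

Fix $\rho>0$, put $\lambda=\rho/(1+\rho)$, and let $q$ attain
$E_0(\lambda)$. Discard the inputs with $q_x=0$, and then any outputs
that can no longer occur. Define
\[
 a_y=\sum_x q_x\,p_{y|x}^{1/(1+\lambda)}>0,
 \qquad
 m(x,y)=\frac{1}{1+\rho}\log_2\frac{p_{y|x}^{1/(1+\lambda)}}{a_y},
\]
with $m(x,y)=-\infty$ when $p_{y|x}=0$. Substitution gives the two
identities on which the proof rests:
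\begin{align}
 \sum_{x,y:\ p_{y|x}>0} q_x\,p_{y|x}\,2^{-\rho m(x,y)}
   &=\sum_y a_y^{1+\lambda}=e^{-E_0(\lambda)}, \label{eqn:true}\\
 \sum_x q_x\,2^{(1+\rho)m(x,y)}&=1\quad\text{for every }y.
   \label{eqn:false}
\end{align}
Let $\mu=\max_{x,y}m(x,y)$. It is finite, and $\mu\geq0$ by
(\ref{eqn:false}). The code is as follows.

\begin{itemize}
\item {\em Labels.} For every time $t\geq1$ and every finite binary
string $v$, including the empty one, the shared randomness supplies an
input letter $L_t(v)$. All these letters are independent with law $q$.

\item {\em Scores.} Every infinite binary sequence $b$, called a {\em
path}, has a score $S_t(b)$ and a depth $K_t(b)$. Both are $0$ at time
$0$, and for $t\geq1$,
\begin{equation} \label{eqn:code}
\begin{aligned}
 X_t(b)&=L_t\big(b_1^{K_{t-1}(b)}\big),\\
 S_t(b)&=\min\big\{S_{t-1}(b)+m(X_t(b),Y_t),\ R't\big\},\\
 K_t(b)&=\Big\lfloor\max_{0\leq u\leq t}S_u(b)\Big\rfloor .
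\end{aligned}
\end{equation}

\item {\em Encoder.} At time $t$, send $X_t=X_t(B)$.

\item {\em Decoder.} At time $t$, output a path $\widehat B(t)$ that
maximizes $S_t$, breaking ties lexicographically.
\end{itemize}

Thus a path starts to use its $k$th bit once its score has reached $k$.
Because of the cap $R't$, both $X_t(b)$ and $S_t(b)$ depend on $b$ only
through its first $\lfloor R't\rfloor$ bits. So the encoder is causal,
and the decoder maximizes over finitely many candidates. Induction on
$t$ in (\ref{eqn:code}) gives the following property for every $k\geq1$.

\begin{quote}
(P) Paths that share their first $k-1$ bits have equal scores up to and
including the first time that this common score is at least $k$. If
there is no such time, their scores are always equal.
\end{quote}

\subsection{The probability of error}

An old bit can be decoded wrongly only if the true path has fallen far
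behind the arrivals, or a false path has advanced far beyond the point
where it branched off. Both events turn out to cost a factor $2^{-\rho}$
per bit.

\begin{theorem} \label{thm:main}
If $\rho R<E_0\big(\rho/(1+\rho)\big)$, then there is a constant
$\kappa$ such that, for every fixed message $B$ and all $i,t\geq1$,
\begin{equation} \label{eqn:main}
 P\big(\widehat B_1^i(t)\neq B_1^i\big)\leq\kappa\,2^{-\rho(R't-i)}.
\end{equation}
In particular, the exponent $\rho R$ is achievable at rate $R$ in the
anytime sense.
\end{theorem}

{\em Proof:} Fix $B$ and put $\gamma=e^{\rho R-E_0(\lambda)}<1$.

\smallskip
{\em The true path.} By (\ref{eqn:code}), the backlog $Q_t=R't-S_t(B)$
satisfies $Q_0=0$ and
\[
 Q_t=\max\big\{Q_{t-1}+R'-m(X_t,Y_t),\ 0\big\}.
\]
The string whose label is sent at time $t$ is determined by the earlier
labels and outputs. Given those, $(X_t,Y_t)$ therefore has law
$q_xp_{y|x}$. In particular $Q_t$ is almost surely finite. Using
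$2^{\max\{z,0\}}\leq 2^z+1$ and (\ref{eqn:true}), we get
$\Ex\,2^{\rho Q_t}\leq\gamma\,\Ex\,2^{\rho Q_{t-1}}+1$. Hence
\begin{equation} \label{eqn:backlog}
 \Ex\,2^{\rho Q_t}\leq\frac{1}{1-\gamma}\qquad\text{for all }t.
\end{equation}

\smallskip
{\em The false paths.} Condition on the whole transcript
$T=(X_u,Y_u)_{u\geq1}$, which determines all the scores of $B$. The
transcript is a function of the channel noise and of the labels on
prefixes of $B$. So, given $T$, the labels on all other strings are
still independent with law $q$.

For $j\geq1$ and any integer $k$, let $A_{j,k}$ be the event that some
path whose first disagreement with $B$ is at position $j$ ever has a
score of at least $k$. We claim that
\begin{equation} \label{eqn:subtree}
 P(A_{j,k}\mid T)\leq 2^{(1+\rho)\mu}\,2^{-\rho(k-j)}.
\end{equation}
The right side exceeds $1$ if $k<j$, so assume $k\geq j$. Let $\tau$ be
the first time at which the score of $B$ is at least $j$. It is
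determined by $T$. If $\tau=\infty$, then (P) rules out $A_{j,k}$.

Otherwise, fix a path $b$ whose first disagreement is at $j$. By (P),
its score is below $j$ before time $\tau$, and
$j\leq S_\tau(b)\leq j+\mu$. For $u>\tau$ we then have
$K_{u-1}(b)\geq j$, so $X_u(b)$ is the label of a string that is not a
prefix of $B$. Given $T$ and all labels before time $u$, this string and
$Y_u$ are fixed, while $X_u(b)$ has law $q$. The cap can only lower the
score, so (\ref{eqn:false}) shows that, given $T$,
\[
 2^{(1+\rho)S_u(b)},\qquad u\geq\tau,
\]
is a nonnegative supermartingale. By Ville's inequality, the score of
$b$ reaches $k$ with conditional probability at most
$2^{(1+\rho)(j+\mu-k)}$. By (P), whether it does so depends on $b$ only
through $b_1^k$. There are $2^{k-j}$ such prefixes, and the union bound
gives (\ref{eqn:subtree}).

\smallskip
{\em Combining the two.} The decoded path scores at least $S_t(B)$. If
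its first disagreement with $B$ is at $j$, then $A_{j,k}$ occurs for
$k=\lfloor S_t(B)\rfloor$. This $k$ is determined by $T$ and exceeds
$R't-Q_t-1$. Sum (\ref{eqn:subtree}) over $j\leq i$, average over $T$
and apply (\ref{eqn:backlog}):
\[
 P\big(\widehat B_1^i(t)\neq B_1^i\big)
 \leq 2^{(1+\rho)\mu}\sum_{j=1}^i 2^{\rho(j+1-R't)}\,\Ex\,2^{\rho Q_t}
 \leq\frac{2^{(1+\rho)\mu+\rho}}{(1-2^{-\rho})(1-\gamma)}\;
      2^{-\rho(R't-i)} .
\]
This is (\ref{eqn:main}). Taking $t=\lceil i/R'\rceil+d$ gives
$\epsilon_d\leq\kappa e^{-\rho Rd}$ for every $d$. \hfill $\Box$

\subsection{Recovering Sahai's exponent}

{\em Proof of Theorem~\ref{thm:sahai}:} It suffices to treat
$0<\alpha<E'=\eta R$. Put $\rho=\alpha/R<\eta$. Then
$\lambda=\rho/(1+\rho)$ is smaller than both $\eta$ and $1$, so
(\ref{eqn:monotone}) gives
\[
 \frac{\rho}{E_0(\lambda)}
 =\frac{\lambda}{E_0(\lambda)}+\rho\,\frac{\lambda}{E_0(\lambda)}
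 <\frac{\eta}{E_0(\eta)}+\eta\,\frac{1}{E_0(1)}
 =\frac{1}{R}.
\]
Thus $\rho R<E_0(\lambda)$, and Theorem~\ref{thm:main} achieves the
exponent $\rho R=\alpha$. \hfill $\Box$

\medskip
If $\eta/E_0(\eta)$ is strictly increasing, as it is for a BSC with
crossover probability in $(0,\frac12)$, the displayed inequality is
strict even at $\rho=\eta$. By continuity it persists for slightly
larger $\rho$, so the code achieves exponents strictly above $E'$. The
boundary of the region given by Theorem~\ref{thm:main} is
\begin{equation} \label{eqn:curve}
 \alpha=E_0(\lambda),\qquad R=\frac{E_0(\lambda)}{\lambda}-\alpha,
 \qquad 0<\lambda<1.
\end{equation}
For symmetric channels, the converse of \cite{SahaiLong}, known as the
focusing bound, is the same curve without the term $-\alpha$. As an
example, take the BSC with crossover probability $0.4$, for which
$C\approx0.0201$. At $\lambda=0.2$ the rate is $R\approx0.01347$, and the
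exponents at that rate are approximately as follows.

\begin{center}
\begin{tabular}{cccc}
sphere-packing & Theorem~\ref{thm:sahai} & Theorem~\ref{thm:main} &
focusing bound\\ \hline
$0.00068$ & $0.00225$ & $0.00337$ & $0.00679$
\end{tabular}
\end{center}

\section{Conclusions}

Beating the sphere-packing bound with fixed delay does not require
sending any flow-control information. It is enough for the encoder to
collect $1+\rho$ bits of evidence for each message bit it takes in. One
bit pays for the branching of the tree, and the other $\rho$ make the
false subtrees die out.

Sahai remarks that his exponents survive a delay in the feedback, and
the same is true here. Suppose the encoder knows only $Y_1^{t-\phi}$ at
time $t$, for a fixed $\phi\geq1$. Use $K_{t-\phi}$ in place of
$K_{t-1}$ in (\ref{eqn:code}), with $K_u=0$ for $u<0$. The bound
(\ref{eqn:backlog}) is unchanged. A false path now shares the true score
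through time $\tau+\phi-1$, and until then that score is at most
$j+\phi\mu$. Starting the supermartingale at that time gives
(\ref{eqn:subtree}) with $\phi\mu$ in place of $\mu$, so only $\kappa$
changes.

The code does not reach the focusing bound. By (\ref{eqn:curve}), on a
symmetric channel the rate guaranteed for an exponent $\alpha<E_0(1)$
falls short of that bound by $\alpha$ nats per channel use. Whether this
gap can be closed without zero-error capacity is not settled here.

\begin{thebibliography}{99}

\bibitem{SahaiShort} A.~Sahai, ``How to beat the sphere-packing bound
with feedback,'' arXiv:cs/0610139, 2006.

\bibitem{SahaiLong} A.~Sahai, ``Why do block length and delay behave
differently if feedback is present?'' {\em IEEE Trans. Inf. Theory},
vol.~54, 2008; arXiv:cs/0610138.

\bibitem{SimsekThesis} T.~Simsek, ``Anytime channel coding with
feedback,'' Ph.D. dissertation, University of California, Berkeley,
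2004.

\bibitem{SJV} T.~Simsek, R.~Jain, and P.~Varaiya, ``Scalar estimation
and control with noisy binary observations,'' {\em IEEE Trans. Autom.
Control}, vol.~49, 2004.

\bibitem{LKJ} A.~Lalitha, A.~Khina, and T.~Javidi, ``Causal posterior
matching and its applications,'' arXiv:2012.03492, 2020.

\bibitem{GK} N.~Guo and V.~Kostina, ``Reliability function for
streaming over a DMC with feedback,'' arXiv:2202.05770, 2022.

\bibitem{Fano} R.~M. Fano, ``A heuristic discussion of probabilistic
decoding,'' {\em IEEE Trans. Inf. Theory}, vol.~9, 1963.

\bibitem{Gallager} R.~G. Gallager, {\em Information Theory and Reliable
Communication}. New York: Wiley, 1968.

\bibitem{PPV} Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u, ``Feedback in
the non-asymptotic regime,'' {\em IEEE Trans. Inf. Theory}, vol.~57,
2011.

\bibitem{Lindley} D.~V. Lindley, ``The theory of queues with a single
server,'' {\em Proc. Cambridge Philos. Soc.}, vol.~48, 1952.

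\bibitem{Kingman} J.~F.~C. Kingman, ``A martingale inequality in the
theory of queues,'' {\em Proc. Cambridge Philos. Soc.}, vol.~60, 1964.

\bibitem{Ville} J.~Ville, {\em \'Etude critique de la notion de
collectif}. Paris: Gauthier-Villars, 1939.

\end{thebibliography}
\end{document}
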